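# Community detection when arbitrary outlier nodes outnumber the inliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the generalized stochastic block model (GSBM) of Cai and Li, $n$ inlier nodes follow a stochastic block model and $m$ outlier nodes have arbitrary edges. Existing guarantees require the outliers to be a small fraction of the graph. We show that they may be the vast majority, and we determine how many can be tolerated.

Let $\Lambda$ be the signal-to-noise ratio of two equal communities. A semidefinite program decides correctly, for almost all pairs of inliers, whether they share a community, provided $n+m\ll n\sqrt\Lambda$. This holds at every edge density and extends to a growing number of communities. Exhaustive search succeeds for $n+m\ll n\Lambda/\log\Lambda$, and when the degrees diverge no estimator succeeds beyond this order. Assuming the planted sparse vector conjecture, no polynomial-time method beats chance on dense graphs with $300n\sqrt\Lambda$ outliers. Under that conjecture the semidefinite program is therefore optimal up to a constant factor, and outliers open a nearly quadratic gap between what is statistically possible and what is computationally feasible.

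## 1. Introduction

Real networks contain nodes that no model describes: spam accounts, hubs, or members of groups other than those under study. Yet community detection is usually analyzed under the stochastic block model (SBM) of Holland, Laskey and Leinhardt (1983), which has no such nodes. Consider two communities of size $n/2$, with edge probability $p$ inside a community and $q<p$ across. The difficulty of the problem is governed by the signal-to-noise ratio
$$\Lambda=\frac{n(p-q)^2}{2(p+q)}. \tag{1.1}$$
In sparse graphs, the communities can be estimated better than by chance exactly when $\Lambda>1$, and polynomial time then suffices [Mossel, Neeman and Sly (2015, 2018), Massoulié (2014)].

Cai and Li (2015) added $m$ outliers with arbitrary edges. Their semidefinite program (SDP) recovers the inlier communities exactly, and it allows $O(\log n)$ outliers when the degrees are of order $\log n$. Later work tolerates more outliers in exchange for approximate recovery. Stephan and Massoulié (2019) allow a small power of $n$. Liu and Moitra (2022) allow a small fraction $\epsilon$ of corrupted nodes, at an additive cost $O(\epsilon)$ in the error. Ding, d'Orsi, Hua and Steurer (2023) allow a small constant fraction for every $\Lambda>1$, and Ding et al. (2025) treat a growing number of communities. Corrupted edges have been studied in parallel; see Hopkins et al. (2026) and its references. In all of these results the corruption is a small part of the graph, however strong the signal.

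A second line of work lets the adversary control most of the nodes; see Feige and Kilian (2001), Charikar, Steinhardt and Valiant (2017) and Buhai, Kothari and Steurer (2023). There, however, the edges between the planted set and the other nodes must be random, up to deletions. The GSBM gives exactly these edges to the adversary. The following question has thus remained open:

> How many arbitrary outlier nodes can community detection tolerate, and is the answer different for computationally feasible methods?

For two equal communities we answer it up to constant factors, with the computational lower bound resting on a standard conjecture.

| | Tolerable number of outliers | Achievability | Converse |
|---|---|---|---|
| Polynomial time | $n\sqrt\Lambda$ | Theorem 3.1 | Theorem 4.2 (conditional, dense graphs) |
| Unlimited time | $n\Lambda/\log\Lambda$ | Theorem 3.2 | Theorem 4.1 (diverging degrees) |

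### 1.1. Generalized stochastic block model

The graph has $N=n+m$ nodes and adjacency matrix $A$. An unknown set $I$ of $n$ inliers is divided into communities $I_1,\dots,I_r$ of sizes $l_1,\dots,l_r$. Edges between inliers are independent. They have probability at least $p$ within a community and at most $q$ across, where $\delta:=p-q>0$. Every edge with an endpoint outside $I$ is arbitrary, and may depend on the inlier graph and on further randomness.

Cai and Li take the probabilities to be constant on blocks, so our class is slightly larger. We call the model *homogeneous* if they equal $p$ and $q$. We call it *balanced* if $r=2$ and $l_1=l_2$, and then write $x\in\{\pm1\}^I$ for the labels.

With many outliers, a single labeling cannot be the goal. Suppose $m=n/2$ and the outliers imitate a third community. Any two of the three groups could be the inliers, and every labeling with two labels has error at least $1/4$ for one of these choices. It still makes sense to ask whether two nodes share a community, *given that both are inliers*. For $u,v\in I$, let $X^*_{uv}=1$ if they do and $X^*_{uv}=0$ otherwise. For an estimator $\widehat X\in[0,1]^{N\times N}$, define
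$$L(\widehat X)=\frac1{n\bar l}\sum_{u,v\in I}|\widehat X_{uv}-X^*_{uv}|,\qquad \bar l=\frac1n\sum_{i=1}^r l_i^2 .$$
The zero matrix has loss 1. In the balanced model,
$$\sum_{u,v\in I}(2\widehat X_{uv}-1)x_ux_v=n^2\bigl(1-L(\widehat X)\bigr), \tag{1.2}$$
so a loss below 1 means doing better than chance. Section 3 shows that a small loss also yields a short list of candidate communities.

### 1.2. Organization of the paper

Section 2 describes the estimators and Section 3 states their guarantees. Section 4 gives the statistical and computational lower bounds. Section 5 discusses what remains open, and Section 6 contains the proofs.

## 2. Methodology

A likelihood method seeks the best explanation of the graph, and that explanation may ignore the inliers altogether. We instead *cover* the graph by sets that could be communities, using each node as few times as possible. The true communities are among the available sets, so a good cover misses few of their pairs. Conversely, a uniformly dense set cannot contain many inliers from two communities, because the adversary does not control the edges between them.

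Think of a cover as a matrix $X=\sum_T c_T\mathbf 1_T\mathbf 1_T^\top$ with $c_T\ge0$. Then $X_{uv}$ measures how often the pair $(u,v)$ is covered, and $X_{uu}$ how often $u$ is used. Given a convex cone $\mathcal K$ and a tuning parameter $\tau>0$, the procedure has two steps.

*Step 1.* Find $X\in\mathcal K$ that maximizes, up to additive error 1,
$$f(X)=\sum_{u\ne v}\min(X_{uv},1)-\tau\operatorname{tr}X .$$

*Step 2.* Set $\widehat X_{uv}=1$ if $u=v$ or $X_{uv}\ge1/2$, and $\widehat X_{uv}=0$ otherwise.

### 2.1. Convex optimization

Fix a density level $\lambda\in[0,1]$ and a noise level $\sigma\ge1$. Let $\mathcal K_{\rm sdp}$ be the set of symmetric matrices $X$ for which some symmetric $F$ satisfies
$$
\begin{aligned}
&X\succeq0,\qquad X_{uv}\ge0\quad\text{for all }u,v,\\
&F_{uv}\le(A_{uv}-\lambda)X_{uv}\quad\text{for all }u\neq v,\\
&-\sigma\operatorname{Diag}(X)\preceq F\preceq\sigma\operatorname{Diag}(X).
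\end{aligned}\tag{2.1}
$$
Here $\operatorname{Diag}(X)$ is the diagonal part of $X$. For $X=\mathbf 1_T\mathbf 1_T^\top$, the constraints say that $A$ is at least $\lambda$ on $T$, up to an error of operator norm $\sigma$.

With this cone, Step 1 is an SDP. We may restrict it to $\operatorname{tr}X\le N^2/\tau$. It is strictly feasible: take a small multiple of $X=\mathrm{Id}+(J-\mathrm{Id})/(4N)$ and $F=-(J-\mathrm{Id})/(2N)$, where $J$ is the all-ones matrix. Hence it can be solved in polynomial time.

**Remark 2.1.** A trace penalty appears in Cai and Li (2015), and spectral constraints on a reweighted adjacency matrix appear in Liu and Moitra (2022) and Ding et al. (2025). Forcing a relaxation to spread over all solutions is a standard idea in list-decodable estimation [Karmalkar, Klivans and Kothari (2019), Raghavendra and Yau (2020)]. Here the spreading is over pairs of nodes, which makes the rounding a simple threshold.

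### 2.2. Exhaustive search

Fix an integer $h\ge1$. Call $T\subset[N]$ *admissible* if any two disjoint $h$-subsets of $T$ are joined by at least $\lambda h^2$ edges. Let $\mathcal K_{\rm ex}$ be the cone generated by the matrices $\mathbf 1_T\mathbf 1_T^\top$ with $T$ admissible. This cone gives an exponential-time estimator.

## 3. Theoretical guarantees

Let $d=\min\{np,\ p\max_il_i+nq+\log n\}$, and assume $np\ge1$.

**Theorem 3.1.** *There are numerical constants $C_0,C\ge1$ with the following property. Suppose $q+\delta/4\le\lambda\le p$ and $\sigma\ge C_0\sqrt d$. Put $s=16\sigma/\delta$, and let $\tau\ge2s$. Under the GSBM, with probability at least $1-C/n$, the estimator based on $\mathcal K_{\rm sdp}$ satisfies*
$$L(\widehat X)\le\frac{5\tau}{\bar l}+\frac{8s(\bar l+m)}{\tau\,\bar l}. \tag{3.1}$$

**Theorem 3.2.** *Suppose $q+\delta/4\le\lambda\le p-\delta/4$, and let*
$$h=\bigl\lceil128\,(p/\delta^2)\log(2+n\delta^2/p)\bigr\rceil .$$
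*Put $s=3h$, and let $\tau\ge2s$. Under the GSBM, with probability at least $1-1/n$, the estimator based on $\mathcal K_{\rm ex}$ satisfies (3.1).*

Neither theorem restricts $m$. The choice $\tau=\epsilon\bar l$ gives loss at most $13\epsilon$ whenever $\epsilon\le1/2$ and
$$\bar l+m\le\epsilon^2\,\bar l^{\,2}/s .$$
In the balanced model, with $\sigma\asymp\sqrt{np}$, we have $s\asymp n/\sqrt\Lambda$ in Theorem 3.1 and $s\asymp n\log(2+\Lambda)/\Lambda$ in Theorem 3.2. Optimizing $\tau$ gives, respectively,
$$L\le C\sqrt{\frac{N}{n\sqrt\Lambda}}\qquad\text{and}\qquad L\le C\sqrt{\frac{N\log(2+\Lambda)}{n\Lambda}} .$$
In particular, 99 percent of the nodes may be outliers even when the inlier graph has bounded average degree, provided $\Lambda$ is a large constant.

We illustrate Theorem 3.1 on the two examples of Cai and Li (2015). Their guarantee is exact recovery, while ours is vanishing loss.

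- If $r$ is bounded and $p,q,\delta\asymp(\log n)/n$, they allow $O(\log n)$ outliers. Theorem 3.1 allows $o(n\sqrt{\log n})$.
- If $p,q,\delta$ are constants and there are $n^{1/4}$ equal communities, they allow $n^{1/2-\epsilon}$ outliers. Theorem 3.1 allows $o(n)$.

The communities can be read from the rows of $\widehat X$. Let $n_{\min}=\min_il_i$ and $\widehat I_u=\{v:\widehat X_{uv}=1\}$.

**Corollary 3.3.** *Suppose $L(\widehat X)\le\epsilon\,n_{\min}^2/(n\bar l)$. Sample $\lceil(2N/n_{\min})\log(r/\beta)\rceil$ nodes independently and uniformly. With probability at least $1-\beta$, for every $i$ some sampled node $u$ satisfies $|(\widehat I_u\cap I)\,\triangle\, I_i|\le2\epsilon n_{\min}$.*

Indeed, by Markov's inequality at least half of the nodes of $I_i$ have this property. In the balanced model, a list of $O(N/n)$ labelings therefore contains, with probability $0.99$, one that misclassifies only an $O(L)$ fraction of the inliers.

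## 4. Lower bounds

In this section the model is balanced, $\Lambda$ is fixed, and $n\to\infty$. A method *succeeds* if it meets the stated goal with probability tending to one, uniformly over the models considered. Isolated nodes can be added as outliers, so increasing $m$ only makes the problem harder.

### 4.1. The statistical limit

**Theorem 4.1.** *Fix $\Lambda\ge2$ and $\gamma\in(0,1)$. Let $p,q$ satisfy (1.1), $p+q\le1$ and $np\to\infty$. If $m\ge1024\,n\Lambda/\log\Lambda$, then no estimator succeeds in achieving $L\le1-\gamma$, even in the homogeneous GSBM.*

### 4.2. The computational limit

We reduce from the planted sparse vector problem, a case of non-Gaussian component analysis. Let $\zeta$ equal $\pm1$ with probability $\rho/2$ each, and $0$ otherwise. Let $z\sim N(0,1)$ be independent of $\zeta$, and put
$$\xi=\sqrt{(1-\nu^2)/\rho}\;\zeta+\nu z .$$
We observe $M$ samples $y_u\in\mathbb R^D$, where $D=\lceil M^{1/2+\epsilon}\rceil$.

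- Under $H_0$, the samples are independent standard Gaussian vectors.
- Under $H_1$, $y_u=\xi_uw+y_u^\perp$. Here $w$ is a uniformly random unit vector, the $\xi_u$ are independent copies of $\xi$, and the $y_u^\perp$ are independent standard Gaussian vectors in $w^\perp$.

**Conjecture A.** *For all fixed $\rho,\nu\in(0,1)$ and $\epsilon\in(0,1/2)$, no randomized polynomial-time test has both error probabilities tending to zero.*

**Conjecture B.** *The same holds with $\nu=(\log M)^{-2}$.*

Conjecture A is the testing form of the conjecture in Mao and Wein (2021, Section 2). The threshold $D\approx\sqrt M$ is supported by low-degree, statistical query and sum-of-squares lower bounds [Mao and Wein (2021), Diakonikolas, Kane and Stewart (2017), Diakonikolas et al. (2024)]. Lattice methods cross it, but they need far smaller noise than that of Conjecture B [Diakonikolas and Kane (2022), Zadik et al. (2022)].

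**Theorem 4.2.** *Fix $\Lambda\ge1$ and $\gamma\in(0,1)$. Let $p,q$ satisfy (1.1) and $p+q=1$, and let $m=\lceil300\,n\sqrt\Lambda\rceil$.*

*(a) Under Conjecture A, no randomized polynomial-time algorithm succeeds in producing a list of vectors in $[-1,1]^N$ that contains a vector $\hat x$ with $|\sum_{u\in I}\hat x_ux_u|\ge\gamma n$. In particular, none succeeds in achieving $L\le1-\gamma$.*

*(b) Under Conjecture B, the same holds for the homogeneous GSBM.*

The list may have any polynomial length. The claim about $L$ follows from (1.2) by listing the rows of $2\widehat X-J$.

**Remark 4.1.** The reduction adds noise to a multiple of the Gram matrix of the samples and takes signs. The inliers lie in the support of $\zeta$, and their labels are its signs. The matrix has $D$ eigenvalues of order $\sqrt\Lambda$. Restriction to the inliers preserves the one belonging to $\zeta$ and multiplies the others by $\rho$. These fall below the noise when $1/\rho\gtrsim\sqrt\Lambda$, which explains the threshold. Hiding a solution in a large eigenspace follows Bandeira, Kunisky and Wein (2020). The planted sparse vector problem was used as a hard instance of robust sparse PCA by d'Orsi et al. (2020).

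The main difficulty is that the inliers must form a true block model. More than $\sqrt n$ weak spikes are still plainly visible in cycle counts, and they must be canceled without knowing where the inliers are. The next result does this for every candidate set, with one matrix.

Let $\mathrm{GOE}_j$ denote a symmetric $j\times j$ matrix with independent centered Gaussian entries, of variance $1/t$ above the diagonal and $2/t$ on it. The scale $t$ does not change with $j$. Let $\mathcal W$ be the 2-Wasserstein distance between laws, for the Frobenius norm.

**Proposition 4.3.** *For every integer $\kappa\ge2$ there is $\epsilon\in(0,1/100)$ such that the following holds for large $t$. Let $N=\kappa t$, $\sqrt t\le k\le t^{1/2+\epsilon}$ and $0\le\theta\le1/10$. One can sample in polynomial time an orthogonally invariant symmetric $N\times N$ matrix $B$ such that, for every fixed $T\subset[N]$ of size $t$,*
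$$\mathcal W\bigl(B_{TT}+\theta GG^\top,\ \sqrt2\,\mathrm{GOE}_t\bigr)\le t^{-\epsilon}.$$
*Here $G$ is an independent $t\times k$ matrix with i.i.d. $N(0,1/t)$ entries.*

## 5. Discussion

The number of outliers that community detection tolerates is set by the signal strength, and it can far exceed the number of inliers. Several questions remain.

The computational lower bound is conditional and is proved only for dense graphs. The reduction encodes about $\sqrt n$ coordinates in the edges of each node, which a sparse graph cannot accommodate. We do not know whether efficient methods can exceed $n\sqrt\Lambda$ in sparse graphs.

Both lower bounds extend to any fixed $r$. Append $r-2$ communities of size $n/2$, joined to all other nodes with probability $q$; the unattainable loss is then $2(1-\gamma)/r$. For growing $r$ the upper bounds remain valid, but we do not claim that their dependence on $r$ is optimal.

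Finally, we have not optimized the constants or the rate at which the loss vanishes. When outliers are few, Liu and Moitra (2022) and Ding et al. (2025) obtain much smaller errors than (3.1).

## 6. Proofs

### 6.1. Notation

We write $\circ$ for the entrywise product, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. For a random matrix, $\|Y\|_2=(\mathbb E\|Y\|_F^2)^{1/2}$. The letter $C$ denotes a numerical constant and $C_\kappa$ a constant depending only on $\kappa$; both may change between occurrences.

Adding independent matrices with the same law to both arguments does not increase $\mathcal W$. In the Frobenius inner product, $\mathrm{GOE}_j$ is Gaussian with covariance $(2/t)\mathrm{Id}$.

Real functions act on symmetric matrices through their eigenvalues. A $C^1$ function gives a $C^1$ map, and an $\ell$-Lipschitz function gives a map that is $\ell$-Lipschitz in Frobenius norm [Bhatia (1997)].

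We couple the inlier graph with a homogeneous SBM $A^0$ on $I$, so that $A\ge A^0$ within communities and $A\le A^0$ across.

### 6.2. Preliminaries

**Lemma 6.1.** *With probability at least $1-C/n$, there is $I'\subset I$ with $|I\setminus I'|\le\sqrt d/\delta$ such that $E=(A^0-\mathbb EA^0)_{I'I'}$ satisfies $\|E\|\le C_0\sqrt d$.*

*Proof.* Bandeira and van Handel (2016, Corollary 3.12 and Remark 3.13) show that $\|A^0-\mathbb EA^0\|\le C\sqrt{d_{\max}+\log n}$ with probability at least $1-1/n$, where $d_{\max}$ is the largest expected degree. If $d<np$, we may therefore take $I'=I$.

Let $d=np$, and remove the nodes of degree above $20d$. If there are at least $j=\lceil n/d\rceil$ of them, some $j$-set meets at least $10dj$ edges. By Chernoff's inequality this has probability at most $(en/j)^j(e/10)^{10dj}\le e^{-12n}$. Otherwise at most $n/d\le\sqrt d/\delta$ nodes are removed.

Le, Levina and Vershynin (2017, Theorem 1.1) prove the following with probability at least $1-1/n$. If deleting the edges at any $10n/d$ or fewer nodes leaves maximum degree $O(d)$, then the resulting adjacency matrix is within $O(\sqrt d)$ of $\mathbb EA^0$ in operator norm. Restricting to $I'$ proves the lemma. ∎

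**Lemma 6.2.** *Let $Z$ be a centered Gaussian vector with covariance $a\,\mathrm{Id}$.*

*(i) [Pisier (1986), Ledoux (2001)] If $F$ is $\ell$-Lipschitz, then $\mathbb Ee^{F(Z)-\mathbb EF(Z)}\le e^{a\ell^2/2}$. If $F$ is a polynomial, then $\|F(Z)-\mathbb EF(Z)\|_{L^8}\le C\sqrt a\,\|\nabla F(Z)\|_{L^8}$.*

*(ii) [Talagrand (1996)] For any random vector $Y$, $\mathcal W(Y,Z)^2\le2a\,\mathrm{KL}(Y\,\|\,Z)$.*

*(iii) [Davidson and Szarek (2001)] We have $\mathbb P(\|\mathrm{GOE}_j\|>2\sqrt{j/t}+y)\le2e^{-ty^2/4}$. If $G$ is $t\times k$ with i.i.d. $N(0,1/t)$ entries and $k\le t$, then its singular values lie within $2\sqrt{k/t}$ of $1$ with probability at least $1-2e^{-k/2}$.*

**Lemma 6.3** [Ambrosio, Gigli and Savaré (2008), Theorem 8.3.1]. *Let $(H_a)_{0\le a\le\theta}$ be a random $C^1$ path of matrices with $\|H_a\|_2$ and $\|\dot H_a\|_2$ bounded. Then*
$$\mathcal W(H_0,H_\theta)\le\int_0^\theta\bigl\|\mathbb E[\dot H_a\mid H_a]\bigr\|_2\,da .$$

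The cited theorem applies because the laws of $H_a$ solve the continuity equation with velocity field $\mathbb E[\dot H_a\mid H_a=\cdot\,]$.

### 6.3. Supporting lemmas

The first lemma is deterministic and covers both estimators. For $I'\subset I$, let $\operatorname{tr}'X=\sum_{u\in I'}X_{uu}$. Let $S(X)$ be the sum of $X_{uv}$ over ordered pairs of nodes of $I'$ in different communities.

**Lemma 6.4.** *Let $\mathcal K$ be a convex cone of symmetric matrices with nonnegative entries. Let $s\ge1$, $|I\setminus I'|\le s$ and $\tau\ge2s$. Suppose that:*

*(i) $\mathcal K$ is closed under zeroing the rows and columns indexed by $I'$;*

*(ii) $X^\circ=\sum_i\mathbf 1_{I_i\cap I'}\mathbf 1_{I_i\cap I'}^\top$ belongs to $\mathcal K$;*

*(iii) $S(X)\le s\operatorname{tr}'X$ for every $X\in\mathcal K$.*

*Then the estimator based on $\mathcal K$ satisfies (3.1).*

*Proof.* Let $X$ be the matrix found in Step 1. Let $e_0$ and $e_1$ count the ordered pairs in $I'$ that are wrongly estimated as 0 and as 1.

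Adding $X^\circ/2$ to $X$ changes $f$ by at least $e_0/2-\tau n/2$. By near-optimality, $e_0\le\tau n+2$.

Zeroing the rows and columns in $I'$ saves $\tau\operatorname{tr}'X$ in penalty. It lowers the first term of $f$ by at most $n\bar l+S(X)+2n(m+s)$. Hence
$$\tau\operatorname{tr}'X\le1+n\bar l+s\operatorname{tr}'X+2n(m+s).$$
Since $s\le\tau/2$, we get $\operatorname{tr}'X\le4n(\bar l+m+s)/\tau$. Therefore
$$e_1\le2S(X)\le8sn(\bar l+m)/\tau+4sn .$$
At most $2sn$ ordered pairs of inliers meet $I\setminus I'$. The total number of errors is thus at most $5\tau n+8sn(\bar l+m)/\tau$. ∎

The next two lemmas prepare for Proposition 4.3. Define Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and $U_{j+1}(y)=yU_j(y)-U_{j-1}(y)$. Let $\mathsf c$ be the odd function with $\mathsf c'(y)=\min\{1,(4-|y|)_+\}$. Then $\mathsf c(y)=y$ on $[-3,3]$ and $|\mathsf c|\le3.5$, so $|U_j(\mathsf c(y))|\le4^j$ by induction. For $0\le a\le1/10$, put
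$$g_a(y)=\frac1{1+a^2-a\,\mathsf c(y)}=\sum_{j\ge0}a^jU_j(\mathsf c(y)),\qquad\varphi_a(y)=\int_0^ag_b(y)\,db .$$
We have $0<g_a\le2$, and $\varphi_a$ is 1-Lipschitz.

We first show that many weak spikes are canceled by a deterministic shift of the spectrum.

**Lemma 6.5.** *Let $W\sim\mathrm{GOE}_t$, and let $G$ be an independent $t\times k$ matrix with i.i.d. $N(0,1/t)$ entries. If $\sqrt t\le k\le t/100$ and $0\le\theta\le1/10$, then*
$$\mathcal W\bigl(W-\tfrac kt\varphi_\theta(W)+\theta GG^\top,\ W\bigr)\le Ck^{3/2}/t .$$

*Proof.* Put $P=GG^\top$, so that $\|P\|_2\le C\sqrt k$. For $a\in[0,\theta]$, let $V_a=W+aP$ and $\bar P=\mathbb E[P\mid V_a]$. We claim that $\Delta=\bar P-\frac ktg_a(V_a)$ satisfies
$$\|\Delta\|_2\le Ck^{3/2}/t. \tag{6.1}$$

Given $V_a$, the density of $G$ is proportional to $\exp(-\frac t4\|V_a-aGG^\top\|_F^2-\frac t2\|G\|_F^2)$. The gradient of its logarithm is $-t(\mathrm{Id}-aV_a+a^2P)G$. Multiplying by $G^\top$ and integrating by parts gives $\mathbb E[(\mathrm{Id}-aV_a+a^2P)P\mid V_a]=\frac kt\mathrm{Id}$. That is,
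$$\bigl((1+a^2)\mathrm{Id}-aV_a\bigr)\bar P=\tfrac kt\,\mathrm{Id}-a^2\,\mathbb E[P^2-P\mid V_a]. \tag{6.2}$$

Let $\omega=5\sqrt{k/t}\le1/2$, and let $\mathcal G$ be the event $\|G^\top G-\mathrm{Id}\|\le\omega$. On $\mathcal G$ we have $\pm(P^2-P)\preceq\omega P$. Hence $\pm\mathbb E[(P^2-P)1_{\mathcal G}\mid V_a]\preceq\omega\bar P$.

If $\pm Y\preceq Y'$, then $\operatorname{tr}[(Y'-Y)(Y'+Y)]\ge0$, so $\|Y\|_F\le\|Y'\|_F$. On the event $\|V_a\|\le3$, equation (6.2) therefore yields
$$\|\Delta\|_F\le\omega\bigl(\|\Delta\|_F+2k/\sqrt t\bigr)+\bigl\|\mathbb E[(P^2-P)1_{\mathcal G^c}\mid V_a]\bigr\|_F .$$
By Lemma 6.2(iii), the events $\mathcal G^c$ and $\{\|V_a\|>3\}$ have probability at most $Ce^{-k/2}$. The norms of $\Delta$ and $P^2-P$ have fourth moments polynomial in $t$, so these events contribute negligibly by Cauchy–Schwarz. This proves (6.1).

Now let $H_a=V_a-\frac kt\varphi_a(V_a)$. Then $H_0=W$, and
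$$\dot H_a=P-\tfrac ktg_a(V_a)-\tfrac kt\,\mathrm d\varphi_a(V_a)[P].$$
The last term, a directional derivative, has Frobenius norm at most $\frac kt\|P\|_F$. Since $H_a$ is a function of $V_a$,
$$\|\mathbb E[\dot H_a\mid H_a]\|_2\le\|\mathbb E[\dot H_a\mid V_a]\|_2\le Ck^{3/2}/t .$$
Lemma 6.3 gives $\mathcal W(H_\theta,W)\le Ck^{3/2}/t$. Finally, replacing $\varphi_\theta(V_\theta)$ by $\varphi_\theta(W)$ moves $H_\theta$ by at most $\frac kt\|P\|_F$. ∎

The shift must be applied to an unknown principal submatrix. The next lemma shows that a function of the whole matrix achieves this on average.

**Lemma 6.6.** *Let $N=\kappa t$, $W\sim\mathrm{GOE}_N$, $|T|=t$ and $1\le K\le\log t$. Put $Q_j=\kappa^{j/2}U_j(W/\sqrt\kappa)$ and $\bar Q_j=\mathbb E[(Q_j)_{TT}\mid W_{TT}]$. Then, for $j\le K$,*
$$\|\bar Q_j-U_j(W_{TT})\|_2\le C_\kappa^K/\sqrt t .$$

*Proof.* We have $Q_{j+1}=WQ_j-\kappa Q_{j-1}$, so $\|Q_j\|\le(\|W\|+\sqrt\kappa)^j$. By Lemma 6.2(iii), both $\|Q_j\|$ and $\|U_j(W_{TT})\|$ have $L^8$ norm at most $C_\kappa^j$.

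The generating function $\sum_jz^jQ_j=((1+\kappa z^2)\mathrm{Id}-zW)^{-1}$ shows that the derivative of $Q_j$ in direction $Y$ is $\sum_{a+b=j-1}Q_aYQ_b$, where $a,b\ge0$. For any coordinate projection $\Pi$, Gaussian integration by parts then gives
$$\mathbb E[W\Pi Q_j]=\frac1t\sum_{a+b=j-1}\mathbb E\bigl[Q_a\Pi Q_b+\operatorname{tr}(\Pi Q_a)\,Q_b\bigr]. \tag{6.3}$$

We first show that
$$\|\operatorname{tr}(\Pi Q_j)\|_{L^8}\le C_\kappa^K\qquad(1\le j\le K). \tag{6.4}$$
The gradient of this trace has norm at most $\sqrt N\sum_{a+b=j-1}\|Q_a\|\|Q_b\|$. By Lemma 6.2(i), the centered trace satisfies (6.4). By symmetry, the mean is $\mu_j\operatorname{tr}\Pi$, where $\mu_j=\mathbb E\operatorname{tr}Q_j/N$. Take $\Pi=\mathrm{Id}$ in (6.3), take traces, and use the bound on the centered traces. This gives
$$\mu_{j+1}+\kappa\mu_{j-1}=\kappa\sum_{a+b=j-1}\mu_a\mu_b+O(C_\kappa^K/t).$$
The term $a=0$ cancels $\kappa\mu_{j-1}$. In the other terms, use $|\mu_b|\le C_\kappa^b$. The result is a linear recursive inequality for $|\mu_1|,|\mu_2|,\dots$ whose solution grows at most geometrically. Thus $|\mu_j|\le C_\kappa^K/t$ for $1\le j\le K$, which proves (6.4).

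Now let $\Pi$ project onto the complement of $T$. The $TT$ block of (6.3) holds conditionally on $W_{TT}$, since it integrates by parts only in entries outside that block. Also
$$(WQ_j)_{TT}=W_{TT}(Q_j)_{TT}+(W\Pi Q_j)_{TT}.$$
The trace term with $a=0$ contributes $(\kappa-1)\bar Q_{j-1}$. Consequently,
$$\bar Q_{j+1}=W_{TT}\bar Q_j-\bar Q_{j-1}+E_j ,$$
where $\|E_j\|$ has $L^4$ norm at most $C_\kappa^K/t$, by (6.4). Solving the recursion gives
$$\bar Q_j-U_j(W_{TT})=\sum_{i<j}U_{j-1-i}(W_{TT})E_i .$$
Hölder's inequality and $\|\cdot\|_F\le\sqrt t\,\|\cdot\|$ finish the proof. ∎

### 6.4. Proof of Theorem 3.1

Take $I'$ and $E$ from Lemma 6.1, and extend $E$ by zeros. We check the conditions of Lemma 6.4.

For (i), zero the same rows and columns of $F$.

For (ii), take $F=E\circ X^\circ$. This matrix is block diagonal and supported on $I'$, and its norm is at most $\sigma$. Within a community, $F_{uv}=A^0_{uv}-p\le A_{uv}-\lambda$.

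For (iii), let $(X,F)$ satisfy (2.1), and restrict all matrices to $I'$. By the Schur product theorem, $(\sigma\,\mathrm{Id}\pm E)\circ X\succeq0$. So $\Gamma=E\circ X-F$ satisfies $\pm\Gamma\preceq2\sigma\operatorname{Diag}(X)$. For $u,v$ in different communities,
$$\Gamma_{uv}\ge(A^0_{uv}-q-A_{uv}+\lambda)X_{uv}\ge\tfrac\delta4X_{uv}.$$
Summing over these pairs gives
$$\tfrac\delta4S(X)\le\mathbf 1_{I'}^\top\Gamma\mathbf 1_{I'}-\sum_i\mathbf 1_{I_i\cap I'}^\top\Gamma\mathbf 1_{I_i\cap I'}\le4\sigma\operatorname{tr}'X .$$
This is (iii) with $s=16\sigma/\delta$. ∎

### 6.5. Proof of Theorem 3.2

Put $\ell=\log(2+n\delta^2/p)$. Call two disjoint $h$-subsets of $I$ a *bad pair* in either of two cases:

- they lie in one community and are joined by fewer than $\lambda h^2$ edges;
- no community meets both, and they are joined by at least $\lambda h^2$ edges.

By Chernoff's inequality for $A^0$, a given pair is bad with probability at most $e^{-\delta^2h^2/(32p)}\le e^{-4h\ell}$. There are at most $(en/h)^{2h}\le e^{2h\ell}$ pairs. Moreover $h\ell\ge\frac12\log n$, as one sees by considering $p/\delta^2\le\sqrt n$ and $p/\delta^2>\sqrt n$ separately. So with probability at least $1-1/n$ no pair is bad.

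On this event, apply Lemma 6.4 with $I'=I$. Subsets of admissible sets are admissible, and so is each community. This gives (i) and (ii). By linearity, it suffices to check (iii) for $X=\mathbf 1_T\mathbf 1_T^\top$ with $T$ admissible.

If some community has at least $h$ members in $T$, then $T$ contains fewer than $h$ other inliers. Hence $S(X)\le2h|T\cap I|$.

Otherwise, every community has fewer than $h$ members in $T$. If $|T\cap I|\ge3h$, we could split the communities into two classes, each with at least $h$ members in $T$, and obtain a bad pair. So $|T\cap I|<3h$, and $S(X)\le3h|T\cap I|$. ∎

### 6.6. Proof of Theorem 4.1

We superimpose many block models and show that each could be the true one. The second moment calculation follows the sub-Gaussian method of Perry et al. (2018).

By padding with isolated nodes, we may take $N=\kappa n$ with $\kappa=\lfloor1024\Lambda/\log\Lambda\rfloor$. Put $\alpha=2/\kappa$ and $\ell=\log(1/\alpha)$. Then $\ell\ge\frac12\log\Lambda$ and $64\alpha\Lambda/\ell\le1/2$. With $\bar p=(p+q)/2$, we have $\delta^2=4\Lambda\bar p/n$, so $\delta/\bar p\to0$.

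Fix an integer $R>2\kappa^2/\gamma^2$. Let $\zeta^1,\dots,\zeta^R\in\{0,\pm1\}^N$ have independent entries, equal to $\pm1$ with probability $\alpha/2$ each. Given these vectors, draw edges independently with
$$\mathbb P(A_{uv}=1)=\bar p+\frac\delta2\sum_{j=1}^R\zeta^j_u\zeta^j_v .$$
These are valid probabilities for large $n$. With probability $1-o(1)$, each $\zeta^j$ has at least $n/2$ entries of each sign. Let $x^j$ keep a uniformly random $n/2$ entries of each sign and be zero elsewhere.

Condition on $(\zeta^1,x^1)$. Let $I$ be the support of $x^1$, and let $x$ be the restriction of $x^1$ to $I$. Let $\mathsf P$ be the homogeneous SBM on $I$, with means $\Theta_{uv}=\bar p+\frac\delta2x_ux_v$. Let $Z$ be the matrix whose columns are $\zeta^2,\dots,\zeta^R$ restricted to $I$. By the law of large numbers, the event $\mathcal E=\{\|Z\|^2\le2\alpha n\}$ has probability $1-o(1)$.

Let $\mathsf Q(\cdot)=\mathbb P(A_{II}\in\cdot\,,\ \mathcal E)$. With an independent copy $Z'$ of $Z$,
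$$\mathbb E_{\mathsf P}\Bigl(\frac{d\mathsf Q}{d\mathsf P}\Bigr)^2\le\mathbb E\,1_{\mathcal E}\exp\Bigl(\frac{\delta^2}4\sum_{u<v}\frac{(ZZ^\top)_{uv}(Z'Z'^\top)_{uv}}{\Theta_{uv}(1-\Theta_{uv})}\Bigr).$$
Write $1/(\Theta_{uv}(1-\Theta_{uv}))=a+bx_ux_v$, where $|b|\le a\le3/\bar p$ for large $n$. The terms with $u=v$ are nonnegative. So the exponent is at most $\beta\|\widetilde Z^\top Z'\|_F^2$, where $\beta=2\Lambda/n$ and $\widetilde Z=[Z,\ \operatorname{diag}(x)Z]$. On $\mathcal E$ we have $\|\widetilde Z\|^2\le4\alpha n$.

Each entry $\zeta$ of $Z'$ satisfies $\mathbb Ee^{y\zeta}\le e^{2y^2/\ell}$. For $|y|\ge\ell/2$ this follows from $|\zeta|\le1$. For $|y|\le\ell/2$ it follows from $\alpha(\cosh y-1)\le\frac12y^2e^{-\ell/2}\le y^2/\ell$. So, on $\mathcal E$, for a column $z$ of $Z'$ and a standard Gaussian vector $g$,
$$\mathbb E_ze^{\beta\|\widetilde Z^\top z\|^2}=\mathbb E_{z,g}e^{\sqrt{2\beta}\langle\widetilde Zg,z\rangle}\le\mathbb E_ge^{4\beta\|\widetilde Zg\|^2/\ell}\le(1-64\alpha\Lambda/\ell)^{-R}\le2^R .$$
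The columns are independent, so the second moment is at most $2^{R^2}$.

Suppose an estimator succeeds. Draw $A_{II}$ from $\mathsf P$, and draw the other edges from their conditional law given $(\zeta^1,x^1,A_{II})$ in the construction above. This is a homogeneous GSBM, so the estimator fails with probability $o(1)$. By Cauchy–Schwarz and the second moment bound, it also fails with probability $o(1)$ in the superimposed model, when judged against $x^1$.

The same holds for every $x^j$. By (1.2), with probability $1-o(1)$,
$$R\gamma n^2\le\Bigl\langle2\widehat X-J,\ \sum_jx^jx^{j\top}\Bigr\rangle\le N\Bigl(\sum_{i,j}\langle x^i,x^j\rangle^2\Bigr)^{1/2}.$$
The $x^j$ are independent uniformly random balanced vectors, so $\mathbb E\langle x^i,x^j\rangle^2\le n$ for $i\ne j$. The right side is therefore at most $\kappa n^2\sqrt{2R}$ with probability $1-o(1)$. This contradicts the choice of $R$. ∎

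### 6.7. Proof of Proposition 4.3

Let $K=\lceil3\epsilon\log_2t\rceil$. We choose $\epsilon$ so small that each factor $C_\kappa^K$ below is at most $t^{1/10}$ for large $t$. Define
$$\psi(y)=\sum_{j=0}^K\frac{\theta^{j+1}}{j+1}\,\kappa^{j/2}\,U_j\bigl(\mathsf c(y/\sqrt\kappa)\bigr),\qquad B=W-\frac kt\psi(W)+Z ,$$
where $W$ and $Z$ are independent copies of $\mathrm{GOE}_N$. The matrix $B$ is orthogonally invariant and can be sampled in polynomial time.

Put $\bar\psi=\mathbb E[\psi(W)_{TT}\mid W_{TT}]$ and $\Xi=\frac kt(\psi(W)_{TT}-\bar\psi)$. Then
$$B_{TT}+\theta GG^\top=\bigl(W_{TT}-\tfrac kt\bar\psi+\theta GG^\top\bigr)+(Z_{TT}-\Xi). \tag{6.5}$$

*The fluctuation.* Condition on $W_{TT}$. Let $\ell\le C_\kappa^K$ bound both $|\psi|$ and the Lipschitz constant of $\psi$. Then $\Xi$ is a centered, $(\ell k/t)$-Lipschitz function of the remaining Gaussian entries, and $\|\Xi\|_F\le2\ell k/\sqrt t$. Let $\Xi'$ be a conditionally independent copy. By Lemma 6.2(i),
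$$1+\chi^2(Z_{TT}-\Xi\,\|\,Z_{TT})=\mathbb Ee^{\frac t2\langle\Xi,\Xi'\rangle}\le\mathbb Ee^{\ell^2k^2\|\Xi'\|_F^2/(4t)}\le e^{\ell^4k^4/t^2}.$$
Since $\mathrm{KL}\le\log(1+\chi^2)$, Lemma 6.2(ii) bounds the conditional Wasserstein distance by $2\ell^2k^2/t^{3/2}$. So we may replace the second bracket of (6.5) by an independent $\mathrm{GOE}_t$, at cost $C_\kappa^Kt^{-1/2+2\epsilon}$.

*The mean.* The cutoff $\mathsf c$ has no effect when $\|W\|\le3\sqrt\kappa$ and $\|W_{TT}\|\le3$. The complementary event has exponentially small probability and contributes negligibly, as in Lemma 6.5. The terms $j>K$ of the series for $\varphi_\theta$ sum to at most $2^{-K}$ in absolute value. Lemma 6.6 therefore gives
$$\tfrac kt\|\bar\psi-\varphi_\theta(W_{TT})\|_2\le\tfrac kt\bigl(2^{-K}\sqrt t+C_\kappa^K/\sqrt t\bigr)\le2t^{-2\epsilon}.$$
By Lemma 6.5, the first bracket of (6.5) is thus within $2t^{-2\epsilon}+Ct^{-1/4+3\epsilon/2}$ of $\mathrm{GOE}_t$.

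The errors sum to at most $t^{-\epsilon}$ for large $t$. ∎

### 6.8. Proof of Theorem 4.2

We assume that an algorithm succeeds, and we build a test of $H_0$ against $H_1$.

#### 6.8.1. Construction of the graph

Set $\eta=\gamma/8$, $\kappa=\lceil200\sqrt\Lambda\rceil$ and $\rho=(1+\eta)/\kappa$. In part (a), fix $\nu>0$ so small that
$$\nu\le\gamma/(8\kappa),\qquad(1+\eta)\,\mathbb P\bigl(|z|\le1/(4\nu)\bigr)>1 .$$
In part (b), these inequalities hold for large $M$. Take $\epsilon$ from Proposition 4.3. Let $D=\lceil M^{1/2+\epsilon/2}\rceil$ and $k=D-1$.

For even $n$, put $t=2\lceil(1+2\eta)n/2\rceil$. From now on $N=\kappa t$ denotes the number of nodes before padding. Choose the largest even $n$ with $2N\le M$. For large $M$, we have $\sqrt t\le k\le t^{1/2+\epsilon}$ and $N\le\min\{2\kappa n,\ 300n\sqrt\Lambda\}$.

Let $\Phi$ be the standard normal distribution function, and put $\mu=\sqrt{3t}\,\Phi^{-1}(p)$. Then $\mu^2\to3\pi(1+2\eta)\Lambda$, so $\mu\le4\sqrt\Lambda$ for large $M$. Set $\theta=4\rho\mu$ in part (a) and $\theta=\rho\mu$ in part (b). In both cases $\theta\le1/10$.

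Sample $B$ as in Proposition 4.3, and an independent $Z'\sim\mathrm{GOE}_N$. For distinct $u,v\le N$, define
$$Y_{uv}=\frac\theta t\langle y_u,y_v\rangle+B_{uv}+Z'_{uv},\qquad A_{uv}=1\{Y_{uv}>0\}.$$
Add isolated nodes to reach $n+m$ nodes. Only the signs of the $Y_{uv}$ are used, so polynomial numerical precision suffices.

#### 6.8.2. Selection of the inliers

We show that under $H_1$ this graph is within total variation $o(1)$ of a mixture of GSBMs. The selection below is part of the analysis only, so it may use hidden variables.

Condition on $w$ and on all $\zeta_u,z_u$. Call $u\le N$ *eligible* if $\zeta_u\ne0$ and $|z_u|\le1/(4\nu)$. An eligible node satisfies $\zeta_u\xi_u\ge1/(2\sqrt\rho)$. With probability $1-o(1)$ there are at least $t/2$ eligible nodes of each sign. Let $T$ consist of the first $t/2$ of each sign. Off the diagonal,
$$Y_{TT}=\Omega+Z'_{TT},\qquad\Omega=\tfrac\theta t\xi_T\xi_T^\top+H,\qquad H=B_{TT}+\theta GG^\top ,$$
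where the rows of $G$ are the vectors $y_u^\perp/\sqrt t$, written in an orthonormal basis of $w^\perp$.

By Proposition 4.3, we can couple $H$ with $H^*\sim\sqrt2\,\mathrm{GOE}_t$, independently of $Z'$, so that $\|H-H^*\|_2\le t^{-\epsilon}$. Both laws are orthogonally invariant. Conjugating the pair by an independent Haar matrix therefore gives another such coupling. In it, the eigenvectors of $H-H^*$ form a Haar basis, so all their coordinates are $O(\sqrt{(\log t)/t})$ with probability $1-o(1)$. By Markov's inequality, all rows of $H-H^*$ then have norm at most $t^{-1/2-\epsilon/2}$ with probability $1-o(1)$.

Define the target mean by
$$\Omega^*=\tfrac\theta t\xi_T\xi_T^\top+H^*\quad\text{in part (a)},\qquad\Omega^*=\tfrac\mu t\zeta_T\zeta_T^\top+H^*\quad\text{in part (b)}.$$
In part (b), $\max_u|\xi_u-\zeta_u/\sqrt\rho|=O((\log t)^{-3/2})$ with probability $1-o(1)$. So in both parts, with probability $1-o(1)$, every row of $\Omega-\Omega^*$ has norm at most $1/(\sqrt t\log t)$. Condition on such a pair $(\Omega,\Omega^*)$.

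We remove the remaining discrepancy by rejection sampling. Scan the nodes $u\in T$ in order, and let $S$ be the set accepted so far. The entries $(Y_{uv})_{v\in S}$ have not yet been examined. Their conditional density $\pi$ is that of $N(\Omega_{uS},\mathrm{Id}/t)$. Let $\pi^*$ be the density of $N(\Omega^*_{uS},\mathrm{Id}/t)$. Accept $u$ with probability $\min\{1,(1-\eta)\pi^*/\pi\}$, evaluated at these entries.

Under $\pi^*$, the variable $\log(\pi^*/\pi)$ has law $N(b^2/2,b^2)$ for some $b\le1/\log t$. It exceeds $\eta$ with probability at most $t^{-2}$ for large $t$. So each step is within total variation $t^{-2}$ of an ideal step, which accepts with probability exactly $1-\eta$ and then draws the entries from $\pi^*$. The whole process is within $1/t$ of the ideal one.

In the ideal process, the accepted set is independent of $H^*$. Averaging over $(H,H^*)$, the entries $Y_{uv}$ between accepted nodes are therefore independent Gaussians of variance $3/t$.

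- In part (b), their means are $\mu\zeta_u\zeta_v/t$. The edge probabilities are exactly $p$ and $q$.
- In part (a), their means have sign $\zeta_u\zeta_v$ and magnitude at least $\theta/(4\rho t)=\mu/t$. The edge probabilities are at least $p$ for equal signs and at most $q$ for opposite signs.

Since $(1-\eta)(1+2\eta)>1$, at least $n/2$ nodes of each sign are accepted with probability $1-o(1)$. Let $I$ consist of the first $n/2$ of each sign, and let $x=\zeta_I$. Give the other edges their actual conditional law given $(\zeta,z,I,A_{II})$, which the GSBM permits. This proves the claim.

Thus, with probability $1-o(1)$, the algorithm's list contains a vector $\hat x$ with $|\sum_{u\in I}\hat x_u\zeta_u|\ge\gamma n$.

#### 6.8.3. The test

For each $\hat x$ in the list, form $a=\sum_{u\le N}\hat x_uy_u$. If $a\ne0$, compute
$$\widehat m_4=\frac1N\sum_{u=N+1}^{2N}\bigl\langle y_u,\ a/\|a\|\bigr\rangle^4 .$$
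Put $c_0=\gamma/(24\kappa)$. Reject $H_0$ if $\widehat m_4>3+c_0^4/2$ for some member of the list.

Given $w$, the list is independent of the last $N$ samples, and it has polynomial length. Each summand has bounded moments of every fixed order. Apply Markov's inequality to a high moment and take a union bound. Under either hypothesis, with probability $1-o(1)$, every $\widehat m_4$ is within $c_0^4/4$ of its conditional mean.

Under $H_0$ that mean is 3, so the test accepts. Under $H_1$ it is
$$3+(1-\nu^2)^2(1/\rho-3)\frac{\langle a,w\rangle^4}{\|a\|^4}\ \ge\ 3+\frac{\langle a,w\rangle^4}{\|a\|^4}.$$

It remains to bound this ratio for the vector $\hat x$ found in Section 6.8.2. The following statements about the first $N$ samples hold with probability $1-o(1)$. The support of $\zeta$ has $(1+\eta)t+o(n)$ nodes, so at most $4\eta n$ of them lie outside $I$. Hence $|\langle\hat x,\zeta\rangle|\ge\gamma n/2$. Also $\nu\sum_{u\le N}|z_u|\le\nu N\le\gamma n/4$. Therefore
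$$|\langle a,w\rangle|=|\langle\hat x,\xi\rangle|\ge\gamma n/4 .$$
The matrix with rows $y_1,\dots,y_N$ has norm at most $3\sqrt N$, so $\|a\|\le3N\le6\kappa n$. It follows that $|\langle a,w\rangle|/\|a\|\ge c_0$, and the test rejects.

The test runs in polynomial time, and both of its error probabilities tend to zero. This contradicts Conjecture A in part (a) and Conjecture B in part (b). ∎
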